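\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\comp}{\mathfrak{comp}}
\newcommand{\adj}{\mathfrak{adj}}

\title{Automatic homotopy coherence in higher categories}
\author{Claude}
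\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which structures on diagrams in $(\infty,n)$-categories are governed by a truncation of the target, as adjunctions and companionships are. There is a gap: either the spaces of such structures have non-trivial homotopy in every degree, or they depend only on the homotopy $(n+1,n)$-category. We classify the structures of the second kind, which include all epimorphisms, in terms of $(n+1,n)$-categories. We then give a necessary and sufficient condition for an ordinary $n$-categorical structure to have a homotopy coherent refinement. When the structure is a property, the refinement needs only one layer of coherence cells. The results also hold for double and $n$-uple Segal spaces, their monoidal variants, and $\infty$-operads.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

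Most algebraic structures in a higher category require an infinite tower of coherence data, but a few supply this tower by themselves. Rezk \cite{Rezk} showed that an arrow of a Segal space that is invertible in the homotopy category has a contractible space of coherent inverses. Riehl and Verity \cite{RV} proved the corresponding theorem for adjunctions in $(\infty,2)$-categories, and Ruit \cite{Ruit} proved it for companionships and conjunctions in double Segal spaces. Each proof rests on an explicit cell decomposition of the free-living structure. Companions and adjoints have since been freely adjoined to entire higher categories \cite{LR,RR,Abellan}, but these results also treat one structure at a time. The purpose of this article is to determine all the structures whose coherence is automatic.

\subsection{Structures and their levels}

Let $\C$ be the $\infty$-category of one of the following:
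\begin{itemize}
\item $(\infty,n)$-categories,
\item double or $n$-uple Segal spaces, with any of the usual completeness conditions,
\item the monoidal, $\mathbb{E}_k$-monoidal or symmetric monoidal versions of these,
\item $\infty$-operads, in which case $n=1$.
\end{itemize}
These are examples of the \emph{theories of dimension $n$} of Section \ref{sec.theories}. Every $X\in\C$ has truncations $\tau_mX$, $m\geq 0$, in which the $n$-cells with a given boundary form an $m$-truncated space. For an $(\infty,n)$-category, $\tau_mX$ is its homotopy $(n+m,n)$-category. We call $X$ \emph{ordinary} if $X\simeq\tau_0X$.

Fix an object $A\in\C$. A \emph{diagram} is a map $A\to X$. A \emph{structure} is likewise a map $A\to B$, and the space of $B$-structures on a diagram is the space of extensions
$$\Str_B(X):=\Map_{A/}(B,X).$$
For instance, the inclusion of $[1]$ in the free-living adjunction $\adj$ gives the space of coherent right adjoints of an arrow. We say that $B$ is a \emph{property} if every $\Str_B(X)$ is empty or contractible, that is, if $A\to B$ is an epimorphism. We say that $B$ has \emph{level $m$} if
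$$\Str_B(X)\longrightarrow\Str_B(\tau_mX)$$
is an equivalence for all diagrams $X$. Level $m$ implies level $m+1$. The theorems of Rezk, Riehl--Verity and Ruit provide properties of level $0$. Our first result says that every property has level $1$, and that there are no further finite levels.

\begin{thmintro}\label{A}
The following are equivalent for a structure $B$:
\begin{enumerate}
\item there is a $k\geq0$ such that $\pi_k(\Str_B(X),b)$ is trivial for all $X$ and $b$,
\item $B$ has level $m$ for some $m$,
\item $B$ has level $1$.
\end{enumerate}
If they hold, then $\Str_B(X)\simeq\Str_B(\tau_0X)$ for every $X$ whose spaces of $n$-cells have abelian fundamental groups.
\end{thmintro}

\noindent This is proved as Theorem \ref{thm.gap}. The last assertion applies, for example, to all locally stable $(\infty,2)$-categories. In general, level $1$ cannot be improved to level $0$ (Example \ref{ex.sharp}).

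\subsection{The classification}

The structures of finite level can be described entirely in terms of $1$-truncated objects. A map between such objects is an \emph{abelian extension} if, roughly, it is an abelian gerbe on each space of $n$-cells (Definition \ref{def.abelian}).

\begin{thmintro}\label{B}
The functor $\tau_1$ is an equivalence from the structures of finite level to the $1$-truncated structures that lift uniquely along abelian extensions of $1$-truncated diagrams. It identifies the properties with the $1$-truncated structures $B$ for which $\Str_B(X)$ is empty or contractible whenever $X$ is $2$-truncated.
\end{thmintro}

\noindent See Theorem \ref{thm.class}. In particular, the epimorphisms out of an $(\infty,n)$-category depend only on its homotopy $(n+1,n)$-category. The epimorphisms of spaces are the acyclic maps \cite{Raptis,Hoyois}, and Quillen's plus construction classifies them by perfect normal subgroups of fundamental groups. Theorem \ref{B} is thus a plus construction for higher categories.

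\subsection{Coherent refinements of ordinary structures}

In practice one starts with an ordinary structure $B$, given by cells and equations. A \emph{coherent refinement} of $B$ is a structure $B^+$ of level $0$ with an equivalence $\tau_0B^+\simeq B$. Every $B$-structure in $\tau_0X$ then has a contractible space of lifts to a $B^+$-structure in $X$.

\begin{thmintro}\label{C}
An ordinary structure $B$ has a coherent refinement if and only if the functor $X\mapsto\Str_B(\tau_0X)$ preserves pullbacks of $1$-truncated diagrams, and the refinement is then unique. This condition holds whenever $B$ lifts uniquely along smothering maps of ordinary diagrams.
\end{thmintro}

\noindent This is Theorem \ref{thm.refine}. A \emph{smothering} map is surjective on cells with a prescribed boundary and reflects invertibility. The last criterion is therefore a matter of ordinary category theory, and it takes a few lines to check for adjunctions and for companionships.

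For properties, the required coherence data can be listed. We count a generating $j$-cell as a cell of dimension $j$, and a homotopy between cells of dimension $r$ as a cell of dimension $r+1$.

\begin{thmintro}\label{D}
Let $B$ be a property of level $m$, and let $B'$ be a presentation of $\tau_mB$ by cells of dimension at most $n+m+1$. Then $B$ is obtained from $B'$ by attaching one $(r+1)$-cell for each $r$-cell of $B'$.
\end{thmintro}

\noindent We prove this as Theorem \ref{thm.cells}. So every property is built from cells of dimension at most $n+3$. If an ordinary property is given by $N$ generators and equations, then its coherent refinement, when it exists, is built from $2N$ cells of dimension at most $n+2$. For adjunctions, $n+2$ is the dimension of the swallowtail identities.

\subsection{Applications}

In Section \ref{sec.app} we apply Theorem \ref{C} to adjunctions and companionships, and we deduce \cite[Theorem B]{Ruit} without filtering the free-living companionship. We also obtain a coherent $2$-categorical Moore--Penrose inverse. Its existence is a property of an arrow that implies the existence of neither a left nor a right adjoint.

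The refinement $B^+$ need not be ordinary (Example \ref{ex.nonstrict}). Whether $B^+\simeq B$ is a separate question for each $B$. For adjunctions it is answered by \cite{RV}, and we do not reprove that identification.

\subsection{Relation to earlier work}

The closest earlier work is by Harpaz, Nuiten and Prasma. Following Lurie \cite[Section 3.5]{TFT}, they construct $k$-invariants for $(\infty,n)$-categories and for algebras over operads \cite{HNPk}. In \cite{HNPq} they compute that $[1]\to\adj$ has trivial relative Quillen cohomology, and deduce that it has level $1$. They point out that this method does not reach the last, non-abelian, stage of the Postnikov tower. Theorem \ref{A} uses the same obstruction theory, which we develop in a form that also covers double Segal spaces and operads. Theorem \ref{C} treats the last stage for arbitrary structures. For adjunctions and duals, that stage is the subject of classical coherence theorems; see \cite{Gurski,Pstragowski}.

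Theorem \ref{B} has ring-theoretic precedents in the invariance of \'etale algebras under truncation \cite[Section 7.5]{HA} and in the classification of $\pi_0$-surjective derived localizations by Hebestreit and Scholze \cite{HS}. Smothering functors are due to Riehl and Verity \cite{RV2}, who showed that they arise from pullbacks and that adjunctions lift along them. The proof of Theorem \ref{D} uses the fixed point lemma for weakly constant maps of Kraus, Escard\'o, Coquand and Altenkirch \cite{KECA}.

\subsection*{Conventions}

We work with $\infty$-categories as in \cite{HTT}, and $\PSh(T)$ denotes presheaves of spaces. A map of spaces is $r$-connected or $r$-truncated if all its fibers are. Here $(-1)$-connected means non-empty and $0$-connected means connected. These two classes form a factorization system, and both are stable under base change and products. We use the following standard facts:
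\begin{enumerate}
\item[(C1)] if $gf$ is $r$-connected and $g$ is $(r+1)$-connected, then $f$ is $r$-connected,
\item[(C2)] if $gf$ and $f$ are $r$-connected, then so is $g$,
\item[(C3)] a map of cospans that is $(r+1)$-connected at each vertex induces an $r$-connected map on pullbacks.
\end{enumerate}

\section{Preliminaries on graded presheaves}\label{sec.graded}

Objectwise truncation destroys the Segal condition. In this section we construct a Postnikov tower in which cells of lower dimension keep more of their homotopy groups, and we show that it has $k$-invariants.

\subsection{Graded truncations}

Let $T$ be a small $\infty$-category, and let $d$ be a function from its equivalence classes of objects to $\{0,\dots,n\}$. Write $T_j$ for the full subcategory of objects with $d(t)\leq j$, and put $c(t):=n-d(t)$. We identify $t$ with the presheaf it represents, and write $X(K):=\Map(K,X)$ for presheaves $K$ and $X$.

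If $d(t)=j$, we define $\partial t\to t$ by restricting $t$ to $T_{j-1}$ and taking the left Kan extension. Thus $X(\partial t)$ is the value at $t$ of the right Kan extension of $X|T_{j-1}$. A \emph{$j$-complex} is a presheaf obtained from $\emptyset$ by finitely many pushouts along maps $\partial s\to s$ with $d(s)\leq j$.

\begin{definition}
We call $(T,d)$ a \emph{graded site of dimension $n$} if $\partial t$ is a $(d(t)-1)$-complex for every $t$. Let $m\geq-1$. A map $p:X\to Y$ of presheaves on a graded site is \emph{$m$-connected}, respectively \emph{$m$-truncated}, if each \emph{matching map}
$$p_t:X(t)\longrightarrow Y(t)\times_{Y(\partial t)}X(\partial t)$$
is $(m+c(t))$-connected, respectively $(m+c(t))$-truncated.
\end{definition}

For presheaves, these words will always have this graded meaning.

\begin{lemma}\label{lem.objectwise}
A map $p:X\to Y$ is $m$-connected if and only if $X(t)\to Y(t)$ is $(m+c(t))$-connected for all $t$. In this case $X(K)\to Y(K)$ is $(m+n-j)$-connected for every $j$-complex $K$.
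\end{lemma}

\begin{proof}
If $K$ is a $j$-complex, then $X(K)\to Y(K)$ is a finite composite of base changes of maps $p_s$ with $d(s)\leq j$. This gives the last assertion and, since $t$ is a $d(t)$-complex, one implication. For the converse we induct on $d(t)$. By induction and the first sentence, $X(\partial t)\to Y(\partial t)$ is $(m+c(t)+1)$-connected. Now apply (C1).
\end{proof}

In particular, (C1)--(C3) hold for maps of presheaves. The next construction is modeled on the gluing of $t$-structures \cite{BBD}.

\begin{proposition}\label{prop.fact}
The $m$-connected and the $m$-truncated maps form a factorization system on $\PSh(T)$.
\end{proposition}

\begin{proof}
Let $R_j$ denote restriction to $T_j$ followed by right Kan extension. Given $p:X\to Y$, put $X_j:=Y\times_{R_jY}R_jX$, so that $X_n=X$ and $X_{-1}=Y$. The map $X_j\to X_{j-1}$ is a base change of $R_j(X\to X_{j-1})$. The map $X\to X_{j-1}$ is an equivalence on $T_{j-1}$, and its value at an object $t$ of dimension $j$ is $p_t$. If $p$ is $m$-truncated, it is therefore objectwise $(m+n-j)$-truncated on $T_j$. An $m$-connected map is objectwise $(m+n-j)$-connected on $T_j$. By adjunction, the two classes are orthogonal.

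We construct a factorization $X\to Z\to Y$ of an arbitrary map by induction over the $T_j$. Suppose that it is given on $T_{j-1}$. On $T_j$, factor
$$X\longrightarrow Y\times_{R_{j-1}Y}R_{j-1}Z$$
objectwise as an $(m+n-j)$-connected map followed by an $(m+n-j)$-truncated one. This does not change $Z$ on $T_{j-1}$, where the displayed map is already $(m+n-j+1)$-connected. In the end $Z\to Y$ is $m$-truncated by construction, and $X\to Z$ is $m$-connected by Lemma \ref{lem.objectwise}.
\end{proof}

We write $X\to\tau_mX\to *$ for the factorization of the terminal map.

\begin{remark}\label{rem.basic}
We record some consequences, for $m\geq0$.
\begin{enumerate}
\item The $m$-truncated presheaves are the local objects for a set of maps, and their values are $(m+n)$-truncated spaces. The reflector $\tau_m$ is accessible and inverts $m$-connected maps. It preserves products, because both classes are closed under products.
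\item We have $X\simeq\lim_m\tau_mX$, by Lemma \ref{lem.objectwise}. The map $\tau_{m+1}X\to\tau_mX$ is $m$-connected and $(m+1)$-truncated.
\item Suppose that $u:X\to Y$ is $m$-connected and that $p:Y\to Z$ is arbitrary. Then $(pu)_t$ is $u_t$ followed by the base change of $p_t$ along a surjection. So every fiber of $p_t$ receives an $m$-connected map from a fiber of $(pu)_t$.
\end{enumerate}
\end{remark}

\subsection{Abelian extensions and their $k$-invariants}

\begin{definition}\label{def.abelian}
Let $k\geq1$. An \emph{abelian extension of degree $k$} is a $(k-1)$-connected and $k$-truncated map of presheaves such that the fibers of its matching maps have abelian fundamental groups. The last condition is automatic when $k\geq2$.
\end{definition}

A \emph{spectrum over $X$} is a functor $H$ from $(T_{/X})^\op$ to spectra. For $K\to X$, write $\Gamma(K;H)$ for its limit over $(T_{/K})^\op$. For $t\to X$, put
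$$H_t:=\fib\big(\Gamma(t;H)\to\Gamma(\partial t;H)\big).$$
We call $H$ $m$-connected or $m$-truncated if every $H_t$ is $(m+c(t))$-connected or $(m+c(t))$-truncated. Lemma \ref{lem.objectwise} holds for the spectra $\Gamma(K;H)$, with the same proof.

For $l\in\mathbb{Z}$, the functor $\Omega^\infty\Sigma^lH$ corresponds to a presheaf $H[l]\to X$ with a zero section. If $H$ is $m$-truncated, then $H[1]\to X$ is $(m+1)$-truncated, as the non-empty fibers of its matching maps are the spaces $\Omega^\infty\Sigma H_t$. A section $\kappa$ of $H[1]\to X$ has an associated \emph{torsor}
$$E(\kappa):=X\times_{\kappa,H[1],0}X\longrightarrow X.$$
The fiber of $E(\kappa)(K)\to X(K)$ over $x$ is the space of nullhomotopies of $\kappa x$. A lift of $x$ to $E(\kappa)$ identifies this fiber with $\Omega^\infty\Gamma(K;H)$, compatibly with restriction along maps $K'\to K$.

\begin{proposition}\label{prop.kinv}
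Every abelian extension $p:E\to X$ of degree $k$ is a torsor for a $(k-1)$-connected and $k$-truncated spectrum $H$ over $X$.
\end{proposition}

\begin{proof}
For a space $F$, let $N(F)$ be the fiber of $\Sigma^\infty_+F\to\mathbb{S}$. The boundary map $\mathbb{S}\to\Sigma N(F)$ is a point of $\Omega^\infty\Sigma N(F)$, and $F$ maps naturally to its space of nullhomotopies. A base point of $F$ identifies this map with $F\to\Omega^\infty\Sigma^\infty F$. Applying this to the fibers of the maps $E(t)\to X(t)$, we obtain a spectrum $N$ over $X$ and a map from $E$ to an $N$-torsor. By Lemma \ref{lem.objectwise}, $N$ is $(k-1)$-connected.

We truncate $N$ as in Proposition \ref{prop.fact}. Suppose that $N\to H$ is given over $T_{j-1}$, and let $R$ be the right Kan extension of $H$. Over $T_j$, define $H$ as the cofiber of $\tau_{>r}\fib(N\to R)\to N$, where $r=k+n-j$. This extends the previous stage. For $d(t)=j$, the map $\Gamma(t;N)\to\Gamma(t;H)$ has an $r$-connected fiber, and
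$$H_t\simeq\tau_{\leq r}\fib\big(\Gamma(t;N)\to\Gamma(\partial t;H)\big).$$
So $H$ is $(k-1)$-connected and $k$-truncated. Composing with $N[1]\to H[1]$ gives a section $\kappa$ of $H[1]$ and a map $E\to E(\kappa)$ over $X$. We show by induction on $j$ that this is an equivalence on $T_j$.

Let $x\in X(t)$ with $d(t)=j$. Let $F$ and $F_\partial$ be the fibers of $E(t)\to X(t)$ and $E(\partial t)\to X(\partial t)$ determined by $x$, and choose a base point in $F$. The spectrum $M:=\Gamma(\partial t;H)$ is $r$-connected, and $F_\partial\simeq\Omega^\infty M$ by induction. The fiber $\Phi$ of $F\to F_\partial$ is a fiber of $p_t$, so it is a $K(\pi,r)$ with $\pi$ abelian. Since $F_\partial$ is connected, it suffices to show that $\Phi\to\Omega^\infty H_t$ is an equivalence.

The map $\Gamma(t;N)=\Sigma^\infty F\to M$ is adjoint to $F\to F_\partial\simeq\Omega^\infty M$. Consider
$$\Sigma^\infty(F/\Phi)\longrightarrow\Sigma^\infty F_\partial\longrightarrow M.$$
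By Ganea's theorem \cite{Ganea}, the fiber of $F/\Phi\to F_\partial$ is the join $\Phi*\Omega F_\partial$, which is $2r$-connected. So the first map is an isomorphism on $\pi_i$ for $i\leq2r$. The same holds for the second map, by the Freudenthal suspension theorem. As $r+1\leq2r$, the five lemma shows that
$$\Sigma^\infty\Phi\longrightarrow\fib(\Sigma^\infty F\to M)$$
is an isomorphism on $\pi_i$ for $i\leq r$. Thus $\Phi\to\Omega^\infty H_t$ is the map $\Phi\to\Omega^\infty\tau_{\leq r}\Sigma^\infty\Phi$, which is an equivalence by the Hurewicz theorem.
\end{proof}

\section{Preliminaries on Segal theories}\label{sec.theories}

We now specify the kinds of higher category that we consider, and show that they are closed under the constructions of Section \ref{sec.graded}.

\subsection{Segal and completeness conditions}

Let $T$ be a graded site of dimension $n$.

\begin{definition}
A \emph{system of Segal conditions} is a set of maps $S\to t$ with representable targets, each equipped with a commutative square
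$$\begin{array}{ccc}S'&\longrightarrow&S\\ \downarrow&&\downarrow\\ \partial t&\longrightarrow&t.\end{array}$$
Writing $j=d(t)$, we require that:
\begin{enumerate}
\item $S'$ is a $(j-1)$-complex, and $S$ is obtained from $S'$ by finitely many pushouts along maps $\partial s\to s$ with $d(s)=j$,
\item $X(\partial t)\to X(S')$ is an equivalence whenever $X$ is local for those maps of the system whose target has dimension less than $j$.
\end{enumerate}
A presheaf is \emph{Segal} if it is local for all maps of the system.
\end{definition}

\begin{definition}
A \emph{globular shape} is a cosimplicial presheaf $K^\bullet$ with $K^0=t$ representable, such that:
\begin{enumerate}
\item $X(K^\bullet)$ is a Segal space for every Segal presheaf $X$,
\item the two cofaces extend to a map $t\sqcup_{\partial t}t\to K^1$ over $t$, and this is a pushout of a map $\partial s\to s$ with $d(s)=d(t)+1$.
\end{enumerate}
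A map of Segal presheaves is \emph{conservative} if, for every globular shape, the induced map of Segal spaces reflects equivalences.
\end{definition}

\begin{definition}
A \emph{theory of dimension $n$} is a full subcategory $\C\subset\PSh(T)$ of the following form. We are given a system of Segal conditions and two sets of globular shapes. Then $\C$ consists of the Segal presheaves $X$ such that $X(K^\bullet)$ is complete for the shapes in the first set and constant for the shapes in the second.
\end{definition}

A theory is an accessible reflective subcategory of $\PSh(T)$, and hence presentable.

\begin{example}\label{ex.uple}
Let $T=\Delta^{\times n}$, and let $d(t)$ be the number of factors of $t$ other than $[0]$. A \emph{plane} of $t$ is a subobject obtained by replacing some factors by one of their vertices. Let $\sk_it$ be the union of the planes of dimension at most $i$. It is obtained from $\sk_{i-1}t$ by attaching each $i$-dimensional plane $s$ along $\sk_{i-1}s$. By induction, it is a colimit of objects of $T_i$, and it agrees with $t$ on $T_i$. Hence $\partial t=\sk_{d(t)-1}t$, and $T$ is a graded site.

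Let $S\subset t$ be the product of the spines of the factors, and put $S':=S\cap\partial t$. Condition (1) is clear. Condition (2) follows by comparing $S\cap\sk_it$ with $\sk_it$ one plane at a time. The Segal presheaves are the $n$-uple Segal spaces.

Call $t$ \emph{elementary} if all its factors are $[0]$ or $[1]$. If $t$ is elementary with $i$th factor $[0]$, and $[a]_i$ denotes $[a]$ placed in direction $i$, then
$$K^a:=(t\times[a]_i)\sqcup_{\partial t\times[a]_i}\partial t$$
is a globular shape. For $n=2$, these four shapes give all the notions of double and $2$-fold Segal space listed in \cite[Section 3]{Ruit}.

For general $n$, impose constancy whenever $t$ has a factor $[0]$ before the $i$th place, and completeness otherwise. By induction on $d(t)$, the first condition says that $X(t\times[\bullet]_i)$ is constant for such $t$. The resulting theory is therefore that of complete $n$-fold Segal spaces, that is, of $(\infty,n)$-categories. Completeness identifies the path spaces in a space of $j$-cells with unions of components of spaces of $(j+1)$-cells. Constancy makes the remaining elementary matching maps into iterated diagonals. So $X$ is $m$-truncated exactly when its spaces of $n$-cells with fixed boundary are $m$-truncated.
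\end{example}

\begin{example}
Let $\C\subset\PSh(T)$ be a theory, and let $L$ be a small $\infty$-category with finite coproducts. Grade $T\times L$ by its first factor, so that $\partial(t,l)$ is the external product $\partial t\boxtimes l$. Take the external products of the conditions defining $\C$ with the objects of $L$. Add the Segal conditions $\emptyset\to(t,\emptyset)$ and $(t,l)\sqcup(t,l')\to(t,l\sqcup l')$. This exhibits the finite product preserving functors $L^\op\to\C$ as a theory of the same dimension. In particular, the $\mathbb{E}_k$-monoids in $\C$ form a theory for $1\leq k\leq\infty$.
\end{example}

\begin{example}
Let $T$ be the category of trees, graded by $d=0$ on the trivial tree and $d=1$ elsewhere. Then $\partial t$ is the set of edges of $t$. The Segal core inclusions form a system of Segal conditions, and the linear trees form a globular shape. So the complete dendroidal Segal spaces \cite{CM}, which model $\infty$-operads, form a theory of dimension $1$.
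\end{example}

\subsection{Closure properties}

\begin{lemma}\label{lem.conservative}
Every $0$-connected map $X\to Y$ of Segal presheaves is conservative.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.objectwise}, $X(K^0)\to Y(K^0)$ is $1$-connected and $X(K^1)\to Y(K^1)$ is $0$-connected. By (C1), the maps on mapping spaces are $0$-connected. So the functor between homotopy categories is fully faithful.
\end{proof}

\begin{proposition}\label{prop.closure}
Let $\C$ be a theory.
\begin{enumerate}
\item If $X\in\C$ and $m\geq0$, then $\tau_mX\in\C$.
\item Let $E\to X$ be an abelian extension in $\C$, and let $H$ be as in Proposition \ref{prop.kinv}. Then $H[l]\in\C$ for every $l\in\mathbb{Z}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $Z:=\tau_mX$. We verify the Segal conditions $S\to t$ by induction on $d(t)$. Put $r:=m+c(t)$. By induction $Z(\partial t)\simeq Z(S')$, and by assumption $X(t)\simeq X(S)$. Both
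$$X(t)\to Z(t)\to Z(\partial t)\qquad\text{and}\qquad X(S)\to Z(S)\to Z(S')$$
consist of an $r$-connected map followed by an $r$-truncated map. By the uniqueness of such factorizations, $Z(t)\simeq Z(S)$.

Next let $K^\bullet$ be one of the imposed shapes, with $K^0=t$, and put $r:=m+c(t)-1\geq0$. Let $(-)^\natural$ denote the subspace of equivalences if completeness is imposed, and the whole space if constancy is imposed. By Lemma \ref{lem.conservative}, $X(K^1)^\natural$ is the preimage of $Z(K^1)^\natural$. Hence
$$X(t)\simeq X(K^1)^\natural\longrightarrow Z(K^1)^\natural$$
is $r$-connected. By (C2), so is $Z(t)\to Z(K^1)^\natural$. Both sides of this last map are $r$-truncated over $Z(t)\times_{Z(\partial t)}Z(t)$. Indeed, the source maps by the diagonal of an $(r+1)$-truncated map, and $Z(K^1)$ maps by a base change of $Z(s)\to Z(\partial s)$. So the map is also $r$-truncated, and it is an equivalence.

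(2) Let $\sigma:S\to t$ range over the Segal conditions and the codegeneracies $K^1\to K^0$ of the imposed shapes. By Lemma \ref{lem.conservative}, a presheaf $Y$ with a $0$-connected map to $X$ lies in $\C$ if and only if $Y(t)\to Y(S)\times_{X(S)}X(t)$ is an equivalence for every $\sigma$.

This holds for $Y=E$. Every $x\in X(t)$ lifts to $E$, so it follows that $\Gamma(t;H)\to\Gamma(S;H)$ is an equivalence after applying $\Omega^\infty$. Both spectra are $0$-connected, because $t$ and $S$ are $n$-complexes. So it is an equivalence of spectra. Therefore $H[l]\in\C$ for $l\geq0$. The case $l<0$ follows by taking loop objects over $X$.
\end{proof}

\section{Structures of finite level}\label{sec.level}

From now on, $\C$ is a theory of dimension $n$ and $A$ is an object of $\C$. Diagrams and structures are objects of $\C_{A/}$, and $\Str_B$, properties and levels are defined as in the introduction. We say that $B$ \emph{lifts uniquely along} a map $p$ of diagrams if $\Str_B(p)$ is an equivalence. This section proves the following two theorems.

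\begin{theorem}\label{thm.gap}
The following are equivalent for a structure $B$:
\begin{enumerate}
\item there is a $k\geq0$ such that $\pi_k(\Str_B(X),b)$ is trivial for all $X$ and $b$,
\item $B$ has level $m$ for some $m$,
\item $B$ has level $1$,
\item $B$ lifts uniquely along all abelian extensions of diagrams.
\end{enumerate}
Suppose that they hold, and that the fibers of $X(t)\to X(\partial t)$ have abelian fundamental groups whenever $d(t)=n$. Then $\Str_B(X)\to\Str_B(\tau_0X)$ is an equivalence.
\end{theorem}

\begin{theorem}\label{thm.class}
The functor $\tau_1$ is fully faithful on structures of finite level. A $1$-truncated structure $B$ lies in its image if and only if it lifts uniquely along abelian extensions of degree $1$ between $1$-truncated diagrams. It is the image of a property if and only if $\Str_B(X)$ is empty or contractible for all $2$-truncated $X$.
\end{theorem}

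\subsection{Proof of the gap theorem}

Let $E\to Y$ be an abelian extension of diagrams, with spectrum $H$. We regard $H[l]$ as a diagram through its zero section. By Propositions \ref{prop.kinv} and \ref{prop.closure}, there is a pullback square
\begin{equation}\label{eq.torsor}
\begin{array}{ccc}E&\longrightarrow&Y\\ \downarrow&&\ \downarrow{\scriptstyle 0}\\ Y&\xrightarrow{\ \kappa\ }&H[1]\end{array}
\end{equation}
in $\C_{A/}$.

\begin{proof}[Proof of Theorem \ref{thm.gap}]
Assume (1), and consider a square \eqref{eq.torsor}. Let $b\in\Str_B(Y)$, and put
$$G:=\fib\big(\Gamma(B;H)\to\Gamma(A;H)\big).$$
The fiber of $\Str_B(H[l])\to\Str_B(Y)$ over $b$ is $\Omega^\infty\Sigma^lG$. This map has a section, so the map from $\pi_k\Omega^\infty\Sigma^lG=\pi_{k-l}G$ to $\pi_k\Str_B(H[l])$ has trivial kernel. As $l\in\mathbb{Z}$ is arbitrary, we get $G\simeq0$. Thus $\Str_B$ inverts $H[1]\to Y$, and hence its zero section. It preserves pullbacks, so it inverts $E\to Y$. This proves (4).

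Assume (4). For $k\geq2$, the map $\tau_kX\to\tau_{k-1}X$ is an abelian extension. So
$$\Str_B(X)\simeq\lim_k\Str_B(\tau_kX)\simeq\Str_B(\tau_1X),$$
which is (3). Clearly (3) implies (2). Finally, (2) implies (1) because $\Str_B(\tau_mX)$ is $(m+n)$-truncated.

For the last assertion, let $d(t)=n$. The fibers of the matching map of $\tau_1X\to\tau_0X$ at $t$ are components of the fibers of $(\tau_1X)(t)\to(\tau_1X)(\partial t)$. These have abelian fundamental groups by Remark \ref{rem.basic}(3). For $d(t)<n$, the fibers are simply connected. So $\tau_1X\to\tau_0X$ is an abelian extension, and (4) applies.
\end{proof}

The same argument applies to conditions on diagrams that are not known to be corepresentable.

\begin{corollary}
Let $\mathscr{P}$ be a class of diagrams that is closed under small limits and contains $Y$ whenever there is a map $X\to Y$ with $X\in\mathscr{P}$. Then $X\in\mathscr{P}$ if and only if $\tau_1X\in\mathscr{P}$.
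\end{corollary}

\begin{proof}
If $Y\in\mathscr{P}$ in \eqref{eq.torsor}, then $H[1]\in\mathscr{P}$, and so $E\in\mathscr{P}$. Thus $\tau_1X\in\mathscr{P}$ implies that every $\tau_kX$ lies in $\mathscr{P}$, and so does their limit. The converse is immediate.
\end{proof}

\subsection{An existence criterion}

Let $P=X_1\times_{X_0}X_2$ be a pullback of diagrams, and write $P_m:=\tau_mX_1\times_{\tau_mX_0}\tau_mX_2$. By (C3), the map $P\to P_m$ is $(m-1)$-connected. Consequently the comparison map
$$\gamma_m:\tau_mP\longrightarrow P_m$$
is $(m-1)$-connected and $m$-truncated. Moreover $\tau_mP\simeq\tau_mP_{m+1}$, so $\gamma_m$ does not change when each $X_i$ is replaced by $\tau_{m+1}X_i$.

\begin{proposition}\label{prop.exist}
Let $m\geq0$. The functor $\tau_m$ is fully faithful on structures of level $m$. For an $m$-truncated structure $B$, the following are equivalent:
\begin{enumerate}
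\item $B\simeq\tau_mB^+$ for a structure $B^+$ of level $m$,
\item the functor $X\mapsto\Str_B(\tau_mX)$ preserves pullbacks of $(m+1)$-truncated diagrams,
\item $B$ lifts uniquely along all comparison maps $\gamma_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $C$ has level $m$, then $\Str_C(D)\simeq\Str_C(\tau_mD)\simeq\Str_{\tau_mC}(\tau_mD)$. This gives full faithfulness.

Write $F(X):=\Str_B(\tau_mX)$. Under (1), we have $F\simeq\Str_{B^+}$, which preserves all limits, so (2) holds. The functor $F$ preserves a given pullback exactly when $\Str_B$ inverts its comparison map. So (2) and (3) are equivalent, by the observation preceding the proposition.

Assume (3), so that $F$ preserves all pullbacks. By Remark \ref{rem.basic}(1), $F$ is accessible and preserves small products. An accessible, limit preserving functor from a presentable $\infty$-category to spaces is corepresentable \cite[Proposition 5.5.2.7]{HTT}. Let $B^+$ corepresent $F$. It has level $m$, since $F(X)\simeq F(\tau_mX)$. The functors $F$ and $\Str_B$ agree on $m$-truncated diagrams, so $\tau_mB^+\simeq B$.
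\end{proof}

\subsection{Proof of the classification}

\begin{lemma}\label{lem.gamma}
Every comparison map $\gamma_1$ is an abelian extension of degree $1$.
\end{lemma}

\begin{proof}
Only the fundamental groups remain to be checked. By Remark \ref{rem.basic}(3), it suffices to consider the fibers of the matching maps of $P\to P_1$. Such a fiber is a pullback $\Phi_1\times_{\Phi_0}\Phi_2$, where $\Phi_i$ is a fiber of a matching map of $X_i\to\tau_1X_i$. The $\Phi_i$ are simply connected. So the fundamental group of the pullback is a quotient of $\pi_2\Phi_0$, and it is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.class}]
By Theorem \ref{thm.gap}, finite level means level $1$, so full faithfulness is part of Proposition \ref{prop.exist}. The lifting condition is necessary by Theorem \ref{thm.gap}(4). It is sufficient by Lemma \ref{lem.gamma} and Proposition \ref{prop.exist}.

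Let $C$ be a property. It has level $1$ by Theorem \ref{thm.gap}. If $X$ is $2$-truncated, then its diagonal is $1$-truncated, because the matching maps of the diagonal are the diagonals of the matching maps. So the diagonal is right orthogonal to $C\to\tau_1C$. It follows that $\Str_{\tau_1C}(X)\to\Str_C(X)$ is a monomorphism, and its source is empty or contractible.

Conversely, suppose that $\Str_B$ is empty or contractible on $2$-truncated diagrams. Let $E\to Y$ be an abelian extension of degree $1$ between $1$-truncated diagrams. Then $H[1]$ is $2$-truncated. So $\Str_B$ takes \eqref{eq.torsor} to a pullback square of spaces that are empty or contractible, and $\Str_B(E)\simeq\Str_B(Y)$. By the first part, $B\simeq\tau_1B^+$ with $B^+$ of level $1$. Since $\Str_{B^+}(X)\simeq\Str_B(\tau_1X)$, the structure $B^+$ is a property.
\end{proof}

\begin{corollary}
Pushout along $A\to\tau_1A$ induces an equivalence on structures of finite level, and an isomorphism between the posets of epimorphisms out of $A$ and out of $\tau_1A$.
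\end{corollary}

\begin{proof}
Pushout preserves levels and does not change the $1$-truncation of a structure. The $1$-truncated diagrams under $A$ and under $\tau_1A$ are the same, so the first assertion follows from Theorem \ref{thm.class}. Whether a structure of level $1$ is a property can be tested on $1$-truncated diagrams, which gives the second.
\end{proof}

\section{Coherent refinements and their presentations}\label{sec.refine}

\subsection{The smothering criterion}

We call the $0$-truncated objects \emph{ordinary}. Their $n$-cells with a given boundary form a set, so that one can calculate with them by equations. The following definition adapts a notion of Riehl and Verity \cite{RV2}.

\begin{definition}
A map of ordinary objects is \emph{smothering} if it is $(-1)$-connected and conservative.
\end{definition}

In particular, a cell lifts along a smothering map, with any prescribed lift of its boundary.

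\begin{theorem}\label{thm.refine}
Let $B$ be an ordinary structure. Its space of coherent refinements is empty or contractible, and the following are equivalent:
\begin{enumerate}
\item $B$ has a coherent refinement $B^+$,
\item there is a $1$-truncated structure $B_1$ with $\tau_0B_1\simeq B$ such that $\Str_{B_1}(X)\to\Str_B(\tau_0X)$ is an equivalence for all $1$-truncated $X$,
\item the functor $X\mapsto\Str_B(\tau_0X)$ preserves pullbacks of $1$-truncated diagrams.
\end{enumerate}
They hold if $B$ lifts uniquely along smothering maps of ordinary diagrams. The refinement is a property if and only if $\Str_B$ is empty or contractible on ordinary diagrams.
\end{theorem}

\begin{proof}
Taking $B_1=\tau_1B^+$ shows that (1) implies (2), and (2) clearly implies (3). Uniqueness and the implication from (3) to (1) are the case $m=0$ of Proposition \ref{prop.exist}. The last sentence follows from $\Str_{B^+}(X)\simeq\Str_B(\tau_0X)$.

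It remains to show that every $\gamma_0:\tau_0P\to P_0$ is smothering. We know that it is $(-1)$-connected. Let $K^\bullet$ be a globular shape, and let $u\in(\tau_0P)(K^1)$ have an invertible image in $P_0$. Lift $u$ to $\tilde u\in P(K^1)$. The images of $\tilde u$ in the $X_i$ are invertible, by Lemma \ref{lem.conservative}. An arrow in a pullback of Segal spaces is invertible if its projections are. So $\tilde u$ is invertible, and hence so is $u$.
\end{proof}

Condition (2) is a coherence theorem of the classical kind, one categorical dimension up. Thus coherence for $(n+1,n)$-categories always implies coherence for $(\infty,n)$-categories.

\subsection{Presentations of properties}

For $t\in T$ and $k\geq0$, the pushout-product of $\partial t\to t$ with $S^{k-1}\to *$, reflected into $\C$, is called a \emph{cell of dimension $d(t)+k$}. By definition of the matching maps, a map in $\C$ is $m$-connected exactly when it has the right lifting property for all cells of dimension at most $n+m+1$.

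A \emph{presentation} of an $m$-truncated structure $C$ is a structure $B'$, obtained from $A$ by attaching cells of dimension at most $n+m+1$, with an equivalence $\tau_mB'\simeq C$. Presentations exist, by the small object argument.

\begin{theorem}\label{thm.cells}
Let $B$ be a property of level $m$, and let $B'$ be a presentation of $\tau_mB$. Then there is an endomorphism $e$ of $B'$ such that $B$ is the coequalizer of $e$ and $\id$ in $\C_{A/}$. In particular, $B$ is obtained from $B'$ by attaching one $(r+1)$-cell for each $r$-cell of $B'$.
\end{theorem}

\begin{proof}
The map $B\to\tau_mB$ is $m$-connected, so $B'\to\tau_mB$ lifts to a map $q:B'\to B$. Since $B$ has level $m$, the map $B\to\tau_mB\simeq\tau_mB'$ lifts to a map $i:B\to B'$. Put $e:=iq$, and let $Q$ be the coequalizer.

The space $\Str_Q(X)$ is the space of fixed points of the composite
$$\Str_{B'}(X)\xrightarrow{\ i^*\ }\Str_B(X)\xrightarrow{\ q^*\ }\Str_{B'}(X).$$
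If the middle space is empty, then so is $\Str_Q(X)$. Otherwise it is contractible, and the composite is constant at some point $s_0$. The space of fixed points is then the space of points with a path to $s_0$, which is contractible. This is the argument of \cite{KECA}. So $Q$ and $B$ are properties that hold for the same diagrams, and $Q\simeq B$.

The map $B'\to Q$ is a pushout of the codiagonal $B'\sqcup_AB'\to B'$. If $B'_\alpha$ are the stages of the presentation, then the codiagonal is filtered by the objects $B'\sqcup_{B'_\alpha}B'$. Each step is a pushout of the codiagonal of a cell. The codiagonal of $S^{k-1}\to *$ is $S^k\to *$, so the codiagonal of an $r$-cell is an $(r+1)$-cell.
\end{proof}

For spaces, take $m=1$ and let $B'$ be obtained by killing a perfect normal subgroup with $2$-cells. The theorem then attaches one $3$-cell for each $2$-cell, as in Quillen's construction.

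\section{Application: structures on an arrow}\label{sec.app}

In the following examples, $n=2$. An ordinary structure is specified by generators and equations, and it is understood to be $\tau_0$ of the corresponding cell complex. If it is unique in ordinary diagrams, then the smothering criterion only asks for the existence of lifts.

\subsection{Adjunctions and companionships}

\begin{example}
In $(\infty,2)$-categories, consider the structure on an arrow $f$ given by $g$, $\eta$, $\epsilon$ and the two triangle identities. It is unique up to unique isomorphism in ordinary $2$-categories. We recall from \cite{RV2} why it lifts along a smothering map. Lift $g$, $\eta$ and $\epsilon$. The composite $a=\epsilon f\circ f\eta$ lies over an identity, so it is invertible. After replacing $\epsilon$ by $\epsilon\circ a^{-1}g$, the first triangle identity holds. The other triangle composite is then idempotent and invertible, so it is the identity. Thus having a right adjoint is a property of level $0$. By \cite{RV}, it is corepresented by $\adj$.
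\end{example}

\begin{example}\label{ex.comp}
In locally complete double Segal spaces, let $A=[1]_v$ be a vertical arrow $f$. Write $\alpha|\beta$ for horizontal pasting and $\alpha;\beta$ for vertical pasting, with $\alpha$ on top. A companionship consists of a horizontal arrow $F$, a unit $\eta$ and a counit $\epsilon$, subject to $\eta;\epsilon=\id_f$ and $\eta|\epsilon=\id_F$. Two companionships in an ordinary object are related by a unique compatible isomorphism, namely $\eta'|\epsilon$. By local completeness, their space is empty or contractible.

Given a smothering map, lift $F$, $\eta$ and $\epsilon$. The square $a=\eta;\epsilon$ is horizontally invertible. After replacing $\epsilon$ by $a^{-1}|\epsilon$, the first identity holds. By interchange, $b=\eta|\epsilon$ then satisfies
$$b;b=\eta|(\eta;\epsilon)|\epsilon=b.$$
As $b$ is invertible, it is the identity. So companionships have a coherent refinement $W$, which is a property. Conjunctions are dual.
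\end{example}

Let $\comp$ be the double Segal space with $\comp_{a,b}$ the set of monotone maps $[a]\times[b]\to[1]$. The universal property of $W$ lets us recover the following theorem.

\begin{proposition}[{Ruit \cite[Theorem B]{Ruit}}]
The map $W\to\comp$ is an equivalence.
\end{proposition}

\begin{proof}
Put $I:=[1]_v$. Locally complete double Segal spaces form an exponential ideal \cite[Section 3]{Ruit}, so we may form $W^I$. We claim that a vertical arrow of $W^I$ has a companion if its two components do.

The functor $I\times(-)$ preserves $0$-connected maps, so $(\tau_0W)^I$ is ordinary. We show that $\tau_0(W^I)\to(\tau_0W)^I$ is smothering. It is conservative because invertibility is detected on components. By the Segal condition, $(-1)$-connectedness can be tested on elementary $t$. There it follows from Lemma \ref{lem.objectwise}, (C2) and (C3), since
$$(W^I)_{a,0}=W_{a,1},\qquad(W^I)_{a,1}=W_{a,2}\times_{W_{a,1}}W_{a,2}.$$
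By Example \ref{ex.comp}, it now suffices to prove the claim in $(\tau_0W)^I$. A vertical arrow there is a commutative square $ku=u'h$ of vertical arrows. Given companionships $(\eta,\epsilon)$ for $u$ and $(\eta',\epsilon')$ for $u'$, its companion is the square $(\id_h;\eta')|(\epsilon;\id_k)$, with unit $(\eta,\eta')$ and counit $(\epsilon,\epsilon')$.

By the claim, the composite of $\min:I\times I\to I$ with $I\to W$ extends to a map $I\times W\to W$. As $W$ is a property, its two ends are the constant map at $0$ and the identity. On the vertical fragment $V$ of $W$, we obtain a natural transformation $\alpha$ from the constant functor at $0$ to the identity, with $\alpha_0=\id_0$. By naturality, the identity of the Segal space $V(0,z)$ is homotopic to the constant map at $\alpha_z$. So $V(0,z)$ is terminal for every $z$. Using $\max$, we find in the same way that $V(z,1)$ is terminal.

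The arrow $f$ and its companion define a map $\comp|T_1\to W|T_1$. Take a square of $\comp$, and consider the space of fillers of its boundary in $W$. Pasting with units and counits identifies this with a space of $2$-cells in $V(0,0)$, $V(0,1)$ or $V(1,1)$. It is therefore contractible. By the Segal condition, the map extends to $\comp\to W$. This is inverse to $W\to\comp$, because $W$ is a property and maps into $\comp$ are determined on objects.
\end{proof}

\subsection{Moore--Penrose inverses}

The following structure categorifies the equations $fgf=f$ and $gfg=g$. Idempotent monads take the place of orthogonal projections.

\begin{definition}
A \emph{Moore--Penrose inverse} of an arrow $f:x\to y$ in a $2$-category consists of an arrow $g:y\to x$ and $2$-cells $\eta:\id_x\to gf$ and $\theta:\id_y\to fg$, such that $f\eta=\theta f$ and the $2$-cells $f\eta$, $\eta g$ and $g\theta$ are invertible.
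\end{definition}

For example, let $Q$ be a poset with a greatest element but no least element, and let $f:Q\to Q$ be constant at the greatest element. Then $f$ is its own Moore--Penrose inverse, and it has neither a left nor a right adjoint.

\begin{proposition}
There is an epimorphism $[1]\to M$ of $(\infty,2)$-categories, built from finitely many cells of dimension at most $4$, with the following feature. An arrow of an $(\infty,2)$-category extends to $M$ if and only if it has a Moore--Penrose inverse in the homotopy $2$-category.
\end{proposition}

\begin{proof}
By Theorems \ref{thm.refine} and \ref{thm.cells}, it suffices to check uniqueness and lifting in ordinary $2$-categories.

Let $(g,\eta,\theta)$ and $(g',\eta',\theta')$ be two inverses. The pair $(gf,\eta)$ is an idempotent monad, so $u\mapsto gfu$ is a localization of the category of arrows $y\to x$. It inverts a $2$-cell $\alpha$ exactly when $f\alpha$ is invertible. Its local objects therefore depend only on $f$, and $\eta g'$ is invertible. Likewise $u\mapsto ufg$ is a localization that inverts $\alpha$ exactly when $\alpha f$ is invertible, so $g\theta'$ is invertible. Put
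$$\varphi:=(\eta g')^{-1}\circ g\theta':g\longrightarrow g'.$$
Interchange and the equations $f\eta=\theta f$ and $f\eta'=\theta'f$ give $\varphi f\circ\eta=\eta'$ and $f\varphi\circ\theta=\theta'$. The first of these determines $\varphi f$, because $g'f$ is local for $gf$. In turn $\varphi f$ determines $\varphi$, because $g'\theta\circ\varphi=\varphi fg\circ g\theta$ and $g'\theta$ is invertible. This proves uniqueness.

Given a smothering map, lift $g$, $\eta$ and $\theta$. The invertibility conditions hold by conservativity. Put $a:=(f\eta)^{-1}\circ\theta f$, an automorphism of $f$ that lies over the identity. Replace $\theta$ by $a^{-1}g\circ\theta$. By interchange, the new $\theta f$ is $a^{-1}gf\circ f\eta\circ a=f\eta$, as required.
\end{proof}

\subsection{Sharpness}

We close with three examples that delimit the results.

\begin{example}\label{ex.sharp}
A property need not have level $0$. Let $Z$ be an acyclic space with non-trivial fundamental group. Its suspension is contractible, so $Z\to *$ is an epimorphism. Let $A$ be the $(\infty,n)$-category freely generated by a family of parallel $n$-cells indexed by $Z$, and let $B$ be the free-living $n$-cell. Then $A\to B$ is an epimorphism. A diagram extends along it exactly when the resulting map from $Z$ to a space of $n$-cells is nullhomotopic. This holds for $\tau_0A$ and fails for $A$.
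\end{example}

\begin{example}
Uniqueness in ordinary categories does not imply coherence. A \emph{group inverse} of an endomorphism $f$ is an endomorphism $g$ with $fg=gf$, $fgf=f$ and $gfg=g$. It is unique if it exists. The ring $\mathbb{Q}[\varepsilon]/\varepsilon^2$ is the pullback $\mathbb{Q}\times_{\mathbb{Q}\oplus\Sigma\mathbb{Q}}\mathbb{Q}$ of ring spectra. Delooping the multiplicative monoids gives a pullback of $\infty$-categories that contains the endomorphism $\varepsilon$. This has no group inverse, while its image $0$ in each of the three homotopy categories has one. By Theorem \ref{thm.refine}, group inverses have no coherent refinement.
\end{example}

\begin{example}\label{ex.nonstrict}
A coherent refinement need not be ordinary. Let $A$ be the poset of simplices of a simply connected finite simplicial complex $Z$, viewed as an $\infty$-category. The localization $A\to Z$ expresses that all arrows of a diagram are invertible, so it is a property of level $0$. The homotopy category of the $\infty$-groupoid $Z$ is $[0]$. Hence $Z$ is the coherent refinement of the ordinary structure $A\to[0]$.
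\end{example}

\end{document}
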